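# A short proof of the Cibils–Redondo–Solotar theorem on the fundamental group of $M_p(k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibils, Redondo and Solotar computed $\pi_1M_p(k)\cong F_{p-1}\times C_p$, for $p$ prime, from the classification of group gradings on matrix algebras. We give a short proof that uses no structure theory of graded algebras, replacing it by a dimension count and an eigenvector argument. The proof works over every algebraically closed field of characteristic different from $p$; in characteristic $p$ it gives $F_{p-1}$. We also make precise which morphisms of coverings the formula refers to.

## 1. Introduction

### Gradings

Let $A$ be a finite-dimensional algebra over a field $k$. A *grading* $Z$ of $A$ by an arbitrary group $G_Z$ is a decomposition $A=\bigoplus_{g\in G_Z}Z_g$ with $Z_gZ_h\subseteq Z_{gh}$. All gradings in this paper are *connected*: the support $\{g:Z_g\ne0\}$ generates $G_Z$. A *homogeneous element* is a nonzero element of some $Z_g$. A subspace is *graded* if it is spanned by homogeneous elements. Sums and intersections of graded subspaces are graded.

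A *morphism* $(J,\mu):Z\to Z'$ consists of a $k$-algebra automorphism $J$ of $A$ and a homomorphism $\mu:G_Z\to G_{Z'}$ such that $J(Z_g)\subseteq Z'_{\mu(g)}$. We then call $Z'$ a *quotient* of $Z$, and a *strict quotient* if $J=\mathrm{id}$. Necessarily
$$Z'_h=\bigoplus_{\mu(g)=h}J(Z_g).$$
So $\mu$ maps support onto support, is surjective, and is determined by $J$. If $Z'=Z$, then $\mu$ permutes a finite generating set, so it has finite order and is bijective. Hence "is a quotient of" partially orders the isomorphism classes of gradings, as observed in [GS1].

### The theorem

Form the diagram consisting of the groups of the maximal classes and of their maximal common quotients, with one quotient map for each arrow. We write $\pi_1A$ for its inverse limit. This is the group computed in the proofs of [CRS1, Theorems 4.16 and 4.18], and the recipe is stated explicitly in [GS2, §1]. Let $F_r$ denote the free group of rank $r$, and let $C_p=\mathbb Z/p$.

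**Theorem 1.** *Let $p$ be a prime and $k$ an algebraically closed field with $\operatorname{char}k\neq p$. Up to isomorphism, $M_p(k)$ has exactly two maximal gradings, with groups $F_{p-1}$ and $C_p\times C_p$. They have exactly one nontrivial common quotient, with group $C_p$. For every choice of the quotient maps,*
$$\pi_1M_p(k)\cong F_{p-1}\times C_p .$$
*If instead $\operatorname{char}k=p$, there is only one maximal grading, and $\pi_1M_p(k)\cong F_{p-1}$.*

**A caveat on the definition.** In [CRS1] the fundamental group is introduced as the automorphism group of the fibre functor on Galois coverings. The computation there uses two fixed gradings, their strict quotients, and the projections between these. The wording of the definition also admits morphisms over arbitrary automorphisms of $A$. Section 3 settles both readings. With the morphisms used in the computation, the automorphism group of the fibre functor is $F_{p-1}\times C_p$. With all morphisms it is trivial, so on that literal reading the formula is false.

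### Previous proofs

The formula is due to Cibils, Redondo and Solotar [CRS1]. They treat characteristic zero using the classification theorem of Bahturin and Zaicev [BZ]. They treat $p=2,3$ in characteristic different from $p$ using the separate classifications [KBD, BD].

The shortest route I know in the later literature has three stages.

1. The graded Wedderburn–Artin theorem writes $M_p(k)$ as a matrix algebra over a graded division algebra. It is proved by a graded density theorem in [EK, Chapter 2], and without density in [DNN, Theorem 3.10].
2. One identifies the graded division algebra [BSZ], [EK, Chapter 2].
3. One finds the common quotients. Ginosar and Schnabel point out that the argument for this step in [CRS1, Proposition 4.15] is imprecise. They settle it through their study of quotients of twisted group algebras [GS2, Theorem D and Remark E].

### What is new

The contribution is the proof in Section 2. Its point is that, in prime size, the *dimension* of a smallest graded left ideal already decides the type of the grading. No graded Schur lemma, graded endomorphism ring, double centralizer argument or cocycle is needed. Beyond linear algebra, we use only that $M_p(k)$ is simple and that groups of order $p^2$ are abelian. One argument covers all the cases of [CRS1, Theorems 4.16 and 4.18], and all other characteristics as well.

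The classification obtained along the way (Proposition 3) is known, and the ingredients have classical sources. Lemma 2 is the usual decomposition of a simple ring into minimal left ideals, in graded form (compare [DNN, §3]), of which we keep only the dimension count. The passage from a graded column space to homogeneous matrix units appears in [DINR]. The eigenvector argument is Weyl's, for the relation $yx=qxy$.

I have not found Proposition 5(b), on the literal reading, in the literature. The same mechanism is used in [CRS3], where the Kronecker category is shown to have trivial fundamental group.

## 2. Proof of Theorem 1

Let $A=M_p(k)$. Index the standard basis vectors $e_i$ and the matrix units $E_{ij}$ by $\mathbb Z/p$.

### The two gradings

**The free grading $Y$.** In the free group on $z_0,\dots,z_{p-1}$, put $\deg E_{ij}=z_iz_j^{-1}$. These degrees generate a subgroup $G_Y\cong F_{p-1}$, with free basis $z_iz_0^{-1}$ for $i\neq0$. The strict quotients of $Y$ are exactly the gradings of the form $\deg E_{ij}=g_ig_j^{-1}$. Indeed, given the $g_i$, send $z_i$ to $g_i$; given $\mu$, take $g_i=\mu(z_iz_0^{-1})$.

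**The Pauli grading $X$.** Suppose $\operatorname{char}k\ne p$, and fix a primitive $p$-th root of unity $q$. Define
$$xe_i=e_{i+1},\qquad ye_i=q^ie_i,$$
so that $x^p=y^p=1$ and $yx=qxy$. The powers of $y$ span the diagonal matrices, so for each $m\in\mathbb Z/p$,
$$W_m:=\operatorname{span}\{x^my^l: l\in\mathbb Z/p\}=\operatorname{span}\{E_{ij}:i-j=m\}.$$
Thus the $p^2$ matrices $x^my^l$ form a basis, and $\deg x^my^l=(m,l)$ defines a grading $X$ by $C_p\times C_p$. The displayed equality also shows that the $W_m$ form a $C_p$-grading $W$ which is a strict quotient of both $X$ and $Y$.

### Every grading comes from one of them

**Lemma 2.** *For any grading of $A$, the least dimension $d$ of a nonzero graded left ideal divides $p^2$.*

*Proof.* Let $L$ be a graded left ideal of dimension $d$. Since $A$ is simple, $LA=A$. So we can write
$$A=Lb_1+\dots+Lb_m$$
with homogeneous $b_i$ and with $m$ minimal. Each $Lb_i$ is a nonzero graded left ideal of dimension at most $d$, hence exactly $d$. Its intersection with the sum of the other terms is a graded left ideal. By the minimality of $m$ this intersection is smaller than $Lb_i$, so it is zero. The sum is therefore direct, and $p^2=md$. ∎

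**Proposition 3.** *Let $Z$ be a grading of $A$. Either $Z$ is a quotient of $Y$, or $\operatorname{char}k\ne p$ and $Z\cong X$.*

*Proof.* Take $L$ and $d$ as above. Since $A$ is simple, the action $A\to\operatorname{End}_k(L)$ is injective, so $d\ge p$. By Lemma 2, either $d=p$ or $d=p^2$.

*Case $d=p$.* Now $A\to\operatorname{End}_k(L)$ is an isomorphism. Choose a homogeneous basis $(v_i)$ of $L$, with degrees $g_i$, and define $a_{ij}\in A$ by
$$a_{ij}v_l=\delta_{jl}v_i .$$
Take components of degree $g_ig_j^{-1}g_l$ in this equation. They show that the component of $a_{ij}$ of degree $g_ig_j^{-1}$ acts on each $v_l$ exactly as $a_{ij}$ does. Hence $a_{ij}$ equals that component. So $E_{ij}\mapsto a_{ij}$ and $z_i\mapsto g_i$ define a morphism $Y\to Z$.

*Case $d=p^2$.* For every homogeneous $a$, the graded left ideal $Aa$ is all of $A$, so $a$ is invertible. Suppose $a,b$ are homogeneous of the same degree, and let $\lambda$ be an eigenvalue of $ab^{-1}$. Then $a-\lambda b$ is singular and lies in a single component, so it is zero. Thus the nonzero components are lines, and the support has $p^2$ elements. The support is closed under products, because homogeneous elements are invertible. Being finite, it is a subgroup, and so it equals $G_Z$. Hence $G_Z$ has order $p^2$ and is abelian.

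Choose homogeneous $u,w$ that do not commute. The products $wu$ and $uw$ have the same degree, so $wu=\zeta uw$ for a scalar $\zeta\ne1$. Taking determinants gives $\zeta^p=1$. Hence $\operatorname{char}k\ne p$, and after replacing $u$ by a power we may assume $\zeta=q$.

Rescale $w$ so that it fixes a nonzero vector $v\in k^p$. Then $wu^iv=q^iu^iv$. So $v,uv,\dots,u^{p-1}v$ is a basis of eigenvectors of $w$ with distinct eigenvalues, and $u^pv$ is a nonzero multiple of $v$. Rescale $u$ so that $u^pv=v$. In the resulting basis, $u$ and $w$ have matrices $x$ and $y$. So some inner automorphism $J$ sends $x$ to $u$ and $y$ to $w$.

Since $u^{p+1}=u$ and $w^{p+1}=w$, the degrees of $u$ and $w$ have order dividing $p$. Therefore $\mu(m,l)=(\deg u)^m(\deg w)^l$ gives a morphism $(J,\mu):X\to Z$. It is an isomorphism, since $\mu$ is onto and both groups have order $p^2$. ∎

### The limit

If $\operatorname{char}k=p$, Proposition 3 shows that $Y$ is the only maximal class, so $\pi_1A\cong F_{p-1}$.

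Let $\operatorname{char}k\neq p$. The grading $Y$ is not a quotient of $X$, because $G_Y$ is infinite. The grading $X$ is not a quotient of $Y$, because it has no singular homogeneous element. By Proposition 3, they are exactly the maximal classes.

Let $Z$ be a nontrivial common quotient. Then $Z\not\cong X$, so the kernel of $G_X\to G_Z$ has order $p$. Hence $G_Z\cong C_p$, and the identity component of $Z$ has dimension $p$. Since $Z$ is also a quotient of $Y$, up to isomorphism it has the form $\deg E_{ij}=g_ig_j^{-1}$. The diagonal matrices already fill the identity component, so the $g_i$ are distinct and exhaust $G_Z$. Reordering the basis gives $Z\cong W$.

The diagram is therefore
$$F_{p-1}\xrightarrow{\ \alpha\ }C_p\xleftarrow{\ \beta\ }C_p\times C_p .$$
Whichever surjections are chosen, we can take coordinates on $C_p\times C_p$ in which $\beta$ is the first projection. The limit is then
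$$\{(f,(\alpha(f),l)):f\in F_{p-1},\ l\in C_p\}\cong F_{p-1}\times C_p .$$
This proves Theorem 1. ∎

## 3. The statement in terms of coverings

This section translates the theorem into the language of coverings and justifies the caveat of Section 1. The dictionary is known [CM, CRS1, CRS2]; we prove it for completeness.

Regard $A$ as a $k$-category with one object. A *covering* is a $k$-functor $P:\mathcal C\to A$, with $\mathcal C$ nonempty, such that for each object $c$ the maps
$$\bigoplus_{c'}\mathcal C(c',c)\to A,\qquad \bigoplus_{c'}\mathcal C(c,c')\to A$$
are bijective. It is *Galois* if $\mathcal C$ is connected by nonzero morphisms and the deck group $\{g\in\operatorname{Aut}\mathcal C:Pg=P\}$ is transitive on objects. A morphism $P\to P'$ is a pair $(H,J)$, where $H$ is a $k$-functor, $J$ is an automorphism of $A$, and $P'H=JP$. The *fibre functor* $\Phi$ sends a Galois covering to its set of objects.

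A grading $Z$ gives a Galois covering $A\#Z$. Its set of objects is $G_Z$, its space of morphisms $g\to h$ is $Z_{h^{-1}g}$, and $G_Z$ acts on it by left translations.

**Lemma 4.**

(a) *Every Galois covering is isomorphic to some $A\#Z$.*

(b) *The morphisms $(H,J):A\#Z\to A\#Z'$ are exactly those given on objects by $H(g)=t\mu(g)$, where $t\in G_{Z'}$ and $(J,\mu):Z\to Z'$ is a morphism of gradings.*

*Proof.* (a) Suppose a deck transformation $g$ fixes an object $c$. If $f\neq0$ starts or ends at $c$, then $P(gf)=P(f)$ forces $gf=f$, so $g$ also fixes the other end of $f$. By connectedness, $g=1$. So the deck group acts simply transitively on objects.

Fix $c$ and put $Z_g=P(\mathcal C(gc,c))$. Then $A=\bigoplus Z_g$, and $P$ identifies $\mathcal C(gc,hc)$ with $Z_{h^{-1}g}$. Composing $ghc\to gc\to c$ gives $Z_gZ_h\subseteq Z_{gh}$. The support generates the group because $\mathcal C$ is connected. Thus $\mathcal C\cong A\#Z$.

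(b) A homogeneous $a\in Z_s$ is a morphism $gs\to g$ for every $g$, so $J(a)$ has degree $H(g)^{-1}H(gs)$. Hence $\mu(s):=H(g)^{-1}H(gs)$ is independent of $g$ whenever $s$ is in the support. The elements $s$ with this independence property form a subgroup, on which $\mu$ is multiplicative. This subgroup is all of $G_Z$. So $(J,\mu)$ is a morphism of gradings and $H(g)=H(1)\mu(g)$. Conversely, $g\mapsto t\mu(g)$ on objects and $J$ on morphisms define a morphism of coverings. ∎

Let $\mathcal D$ be a subcategory of the category of gradings. Let $\Phi_{\mathcal D}$ be the restriction of $\Phi$ to the coverings $A\#Z$ with $Z\in\mathcal D$, and to the morphisms whose pair $(J,\mu)$ lies in $\mathcal D$.

An automorphism of $\Phi_{\mathcal D}$ commutes with left translations, so on $G_Z$ it has the form $g\mapsto g\gamma_Z^{-1}$. It commutes with $g\mapsto t\mu(g)$ exactly when $\mu(\gamma_Z)=\gamma_{Z'}$. Therefore
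$$\operatorname{Aut}\Phi_{\mathcal D}\cong\{(\gamma_Z)_{Z\in\mathcal D}:\ \mu(\gamma_Z)=\gamma_{Z'}\text{ for all }(J,\mu):Z\to Z'\text{ in }\mathcal D\}.\tag{$*$}$$

**Proposition 5.** *Let $A=M_p(k)$, with $k$ algebraically closed and $\operatorname{char}k\ne p$.*

(a) *Let $\mathcal D$ consist of the strict quotients of $X$ and those of $Y$, with the morphisms having $J=\mathrm{id}$, as in the computation in [CRS1]. Every Galois covering is isomorphic to some $A\#Z$ with $Z\in\mathcal D$, and*
$$\operatorname{Aut}\Phi_{\mathcal D}\cong F_{p-1}\times C_p.$$

(b) *If all morphisms $(H,J)$ are admitted, then $\operatorname{Aut}\Phi=1$.*

*Proof.* (a) The first claim follows from Lemma 4 and Proposition 3. In $\mathcal D$ there is at most one morphism from one object to another. So a family in $(*)$ is the same as a pair $(\gamma_Y,\gamma_X)$ with equal images in every common strict quotient $Z$.

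In such a $Z$ the diagonal matrices have trivial degree. So the kernel of $G_X\to G_Z$ contains $\deg y=(0,1)$, and $Z$ is a strict quotient of $W$. The only condition is therefore agreement in $G_W$, which gives the limit computed in Section 2.

(b) By Lemma 4(a), it suffices to consider a family $(\gamma_Z)$ as in $(*)$, with $\mathcal D$ the category of all gradings and all morphisms.

Conjugation by $x$ sends $E_{ij}$ to $E_{i+1,j+1}$. It gives an automorphism of $Y$ whose group map is the restriction of $z_i\mapsto z_{i+1}$. This substitution changes the first letter of every nonempty reduced word, so $\gamma_Y=1$. Hence $\gamma_Z=1$ for every quotient $Z$ of $Y$.

The two coordinate projections of $C_p\times C_p$ give quotients of $X$ with group $C_p$. By Proposition 3 they are also quotients of $Y$, so both coordinates of $\gamma_X$ vanish. By Proposition 3 again, every $\gamma_Z$ is trivial. ∎

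**Remark.** We also recover the result of [CRS1] that $M_n(k)$ has no universal covering when $n\ge2$ and $k$ contains a primitive $n$-th root of unity. Define $X$ and $Y$ with $n$ in place of $p$. By Lemma 4, whose proof applies to any algebra, a universal covering would give a grading $U$ with both $X$ and $Y$ as quotients. The first quotient forces every $U$-homogeneous element to be invertible. The second forces one of them to map into the component $kE_{01}$ of $Y$, a contradiction.
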